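\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}{\mathop{\mathrm{avg}}}
\newcommand{\CS}{\mathcal{C}_\Sigma}

\begin{document}
\title{Relays, Symbol Extensions and the Finite-SNR Capacity\\ of the $K\times R\times K$ Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the sum capacity of the time-varying $K\times R\times K$ interference channel grows at a fixed total power, when its $R\ge K$ distributed relays operate on $M$ symbol extensions. The answer is governed by the single parameter $Q=R+\min\{\log M,KR\}$. For $Q\le K^2$ the sum capacity is of order $\sqrt Q$, up to a factor $\sqrt{\log(eK^2/Q)}$. For $Q\ge K^2$ it is $\frac12\log(Q/K^2)$ per user, up to an additive constant. In particular, the $K\times K\times K$ channel, which has $K$ degrees of freedom, carries a sum rate of only $K^{1/2+o(1)}$ whenever $M\le e^K$. The outer bound allows arbitrary nonlinear relays and global channel knowledge. It rests on a coupling that replaces the relays, one at a time and in random order, by relays that do not hear a given source.
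\end{abstract}

\section{Introduction}
Two-hop interference networks are well understood at infinite SNR, where distributed relays do as well as one relay with many antennas. Much less is known about what a large network can carry at the SNR it actually has. We study this question for the $K\times R\times K$ interference channel (IC), in which $K$ single-antenna sources reach their own destinations through $R$ single-antenna relays. The relays have two resources for undoing the mixing of the flows: their number $R$, and the length $M$ of the symbol extension over which they process their signals. Earlier schemes spend these resources in three ways.

\subsection*{Aligned Neutralization Approach}
Scalar amplify-and-forward relays can cancel all interference if there are $K(K-1)+1$ of them \cite{RW}. Gou, Jafar, Jeon and Chung \cite{GJJC} showed that symbol extensions can take the place of the extra relay for $K=2$. Their aligned interference neutralization reaches the min-cut value of $2$ degrees of freedom (DoF) with two relays. Shomorony and Avestimehr \cite{SA} then obtained $K$ DoF with $K$ relays, using extensions of length $M\ge2^{K^2}$. These results let the SNR grow with $K$ fixed.

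\subsection*{Distributed Beamforming Approach}
At finite SNR, each relay can apply a filter matched to its incoming and outgoing channels \cite{BNOP}. Dana and Hassibi \cite{DH} serve up to $\sqrt R$ pairs in this way. Morgenshtern and B\"olcskei \cite{MB} showed that such a protocol decouples the network when $R$ grows like $K^2$. These are statements about particular protocols. They leave open whether quantization, lattice decoding or block processing at the relays could serve many more users.

\subsection*{Opportunistic Neutralization Approach}
Relays can also hold a sample until the second hop is in a state that complements the first. This idea is due to Jeon, Chung and Jafar \cite{JCJ}, and it parallels ergodic interference alignment \cite{NGJV}. It works at finite SNR, and gives a constant-gap capacity result for two users \cite{JWG}. Its price is a long wait for a matching state.

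\subsection*{Main Question - How Much of the Min-Cut Survives at a Fixed SNR?}
For $R=K$ the min-cut is of order $K$, while beamforming delivers order $\sqrt K$. Which of these is the truth, and how does the answer move with $R$ and $M$?

The published outer bounds that we know of do not decide this. The cut-set bound does not depend on $M$. The channel diversity bounds of Li and \"Ozg\"ur \cite{LO} concern linear schemes on one hop. Improvements on the cut-set bound that hold for all codes \cite{WBO,LiuO,BWO} concern a single source and a single relay.

\subsection*{Main Result - A Square-Root Law}
Let $\CS$ be the sum capacity, in nats, of the model in Section \ref{sec:model}. There $P$ is the total power of each layer and $B$ bounds the channel gains.

\begin{theorem}\label{thm:main}
Let $R\ge K\ge1$, $M\ge1$ and $Q=R+\min\{\log M,KR\}$. There is a constant $c>0$, depending only on $P$ and $B$, such that $\CS\ge c\min\{K,\sqrt Q\}$ and
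\begin{align}
\CS&\le\frac1c\sqrt{Q\log\frac{eK^2}{Q}} &&\text{if } Q\le K^2,\label{eq:a}\\
\Big|\frac{\CS}{K}-\frac12\log\frac{Q}{K^2}\Big|&\le\frac1c &&\text{if } Q\ge K^2.\label{eq:b}
\end{align}
\end{theorem}

Thus an extension of length $M$ is worth about $\log M$ relays. Some special cases show the scope of the theorem.
\begin{itemize}
\item For $R=K$ and $M\le e^K$, the sum capacity lies between the orders $\sqrt K$ and $\sqrt{K\log K}$. No relaying operation improves on matched filtering by more than a factor of order $\sqrt{\log K}$.
\item For $R=K$ and $\log M=K^\alpha$ with $1\le\alpha\le2$, the sum capacity is $K^{\alpha/2+o(1)}$.
\item For $R\ge K^2$ and $\log M\le R$, each user gets $\frac12\log(R/K^2)+O(1)$. The min-cut value $\frac12\log(R/K)+O(1)$ is reached once $\log M\ge KR$.
\end{itemize}
The inner bounds use known ideas, and the contribution is the outer bound. Constant channels are covered when the relays work symbol by symbol, but not when they have unlimited memory; see Section \ref{sec:ext}.

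The square root is easy to see for $M=1$ and linear relays. If relay $j$ amplifies by $a_j$, the gain from source $k$ to destination $k$ is $(\Phi a)_k$, where $\Phi_{kj}=G_{kj}F_{jk}$. The matrix $\Phi$ has independent centered entries, so its norm is $O(\sqrt R)$. Relay noise and the power constraint force $|a|^2\le P$. With source powers $p_k$, the sum rate is therefore at most
\[
\sum_k\tfrac12\log\big(1+p_k(\Phi a)_k^2\big)\le\sum_k\sqrt{p_k}\,|(\Phi a)_k|=O(P\sqrt R).
\]
Interference plays no part here. The relays simply cannot point a beam at every destination at once.

A nonlinear relay has no gain $a_j$, and a small change in its input can change its output completely. We compare distributions instead. For each relay we build one coupling, the same for all users, which nearly removes a source from the relay's input while barely moving a noisy version of its output. The Fourier coefficients of this coupling take the role of $a_j$.

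Two ingredients have precedents. Converses built on Gaussian transport and related inequalities appear in \cite{PW,WBO,LiuO,BWO}. To add up the couplings of different relays we use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}, in the discrete form of \cite{NPSS}.

\section{Channel Model}\label{sec:model}
Time is divided into blocks of $M$ channel uses, and all signals in a block are vectors in $\mathbb R^M$. Write $\circ$ for the coordinatewise product. Source $k$ sends $X_k$, relay $j$ receives $V_j$ and sends $U_j$, and destination $k$ receives $Y_k$:
\begin{equation}
V_j=\sum_{k=1}^KF_{jk}\circ X_k+Z_j,\qquad U_j=\varphi_j(V_j),\qquad Y_k=\sum_{j=1}^RG_{kj}\circ U_j+N_k.
\end{equation}
The relays are full-duplex, and they send $U_j$ one block after receiving $V_j$. We suppress this delay. The noises $Z_j$ and $N_k$ are independent standard Gaussian vectors.

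The real gains $F_{jk}(t)$ and $G_{kj}(t)$ are i.i.d.\ over links and channel uses. Their distribution is continuous and symmetric, with unit variance and support in $[-B,B]$. In particular $B\ge1$. Every node knows all gains of all blocks in advance.

The relay maps $\varphi_j:\mathbb R^M\to\mathbb R^M$ are arbitrary measurable functions. They may change from block to block and depend on all the gains. In every block and for every realization of the gains we require
\begin{equation}\label{eq:power}
\sum_k\E|X_k|^2\le MP,\qquad\sum_j\E|U_j|^2\le MP,
\end{equation}
where the expectation is over messages and noise. Each source has an independent uniform message for its own destination, and codewords may span any number of blocks. The sum capacity $\CS$ is the supremum of the sum rates achievable with vanishing error probability.

We write $\gamma$ for a standard Gaussian law or its density, $\mathcal W_2$ for the quadratic Wasserstein distance, and $X_{-k}$ for $(X_i)_{i\ne k}$. The symbol $\avg$ is a uniform average, and $c_0$ is an absolute constant that may change from line to line. We use Talagrand's inequality \cite{Tal},
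\begin{equation}\label{eq:tal}
\mathcal W_2^2(\nu,\gamma)\le2D(\nu\|\gamma),
\end{equation}
and two standard facts. First, by convexity, $D(\mathrm{law}(u+N)\|\gamma)\le\frac12\E|u|^2$ when $N\sim\gamma$ is independent of $u$. Second, the Donsker--Varadhan inequality applied to $\log(d\nu/d\nu^*)$ gives
\begin{equation}\label{eq:tri}
D(\kappa\|\nu^*)\le2D(\kappa\|\nu)+\log\big(1+\chi^2(\nu\|\nu^*)\big).
\end{equation}

\section{The Square-Root Law}

\subsection{Outer bound for given channel coefficients}
Fix one block, and fix gains bounded by $B\ge1$. For a nonempty set $S\subseteq\{1,\dots,M\}$ and a multi-index $\mu\in\mathbb Z_{\ge0}^M$, define the $K\times R$ matrix
\begin{equation}
\Phi^{S,\mu}_{kj}=\prod_{t\in S}\frac{F_{jk}(t)}{2B}\prod_{t=1}^M\Big(\frac{G_{kj}(t)}{2B}\Big)^{\mu_t}.
\end{equation}
Let $\Lambda=\sup_{S,\mu}\|\Phi^{S,\mu}\|^2$, where $\|\cdot\|$ is the operator norm.

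\begin{theorem}\label{thm:block}
Let $X_1,\dots,X_K$ be independent and finitely supported, and let \eqref{eq:power} hold. For all $0<\tau\le1/(3B)$ and $\lambda>0$,
\begin{equation}\label{eq:block}
\frac1M\sum_kI(X_k;Y_k|X_{-k})\le\frac{4\lambda P}{\tau^2}+K\log\sum_{i\in\mathbb Z}e^{-\lambda i^2}+\min\Big\{\frac P{\tau^2},K\Big\}+c_0B^4P\tau^2(K+R+\Lambda).
\end{equation}
\end{theorem}

The proof follows the signal through the three layers.

\subsubsection*{Sources:}
We give each destination a coarse description of its own source. Round every coordinate of $X_k$ to a nearest multiple of $\tau$, and write $X_k=\hat X_k+r_k$. Given all inputs $X$, draw independent signs $\xi_k(t)\in\{\pm1\}$ with means $r_k(t)/\tau$. The description is $T_k=(\hat X_k,\xi_k)$. We have
\begin{equation}\label{eq:split}
I(X_k;Y_k|X_{-k})\le I(X_k;T_k)+I(X_k;Y_k|T_k,X_{-k}).
\end{equation}

To bound $I(X_k;T_k)$, compare with a product law in which $\hat X_k(t)/\tau$ has weights proportional to $e^{-\lambda i^2}$ and $\xi_k(t)$ is uniform. The divergence of a sign with mean $u$ from a uniform sign is at most $u^2$. Coordinatewise, $|\hat X_k|\le2|X_k|$ and $|r_k|\le\min\{|X_k|,\tau/2\}$. Hence
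\begin{equation}\label{eq:side}
\frac1M\sum_kI(X_k;T_k)\le\frac{4\lambda P}{\tau^2}+K\log\sum_{i\in\mathbb Z}e^{-\lambda i^2}+\min\Big\{\frac P{\tau^2},K\Big\}.
\end{equation}

It remains to bound the last term of \eqref{eq:split}. For this we set
\begin{equation}
\zeta_k=\tfrac23(\xi_k-r_k/\tau),\qquad b_{jk}=\frac{F_{jk}\circ\zeta_k}{2B}.
\end{equation}
Given $X$, the coordinates of $\zeta_k$ are independent, centered and bounded by $1$.

\subsubsection*{Relays:}
Let $\rho=3B\tau\le1$, and let $\psi(z)$ be $z$ clipped to the interval $[-\frac1{4\rho},\frac1{4\rho}]$. For $b\in[-1,1]^M$ and $s\in\{\pm1\}^M$, define a density on $\mathbb R^M$ and a law on signs by
\[
\nu_b(z)=\prod_t\gamma(z_t)\big(1+\rho b_t\psi(z_t)\big),\qquad p_b(s)=\prod_t\frac{1+b_ts_t}2.
\]
Then $\nu_b=\sum_sp_b(s)\nu_s$. The first lemma says that changing the law of $Z_j$ from $\gamma$ to $\nu_{b_{jk}}$ hides the residual $r_k$ to first order.

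\begin{lemma}\label{lem:hide}
Given $(X,T_k)$, there is a law $\nu^*_{jk}$ with two properties. If $Z_j\sim\nu_{jk}^*$, the law of $V_j$ depends only on $(T_k,X_{-k})$. Moreover,
\[
\log\big(1+\chi^2(\nu_{b_{jk}}\|\nu^*_{jk})\big)\le c_0B^2\rho^2|r_k|^2.
\]
\end{lemma}

\begin{proof}
Consider one coordinate $t$. Put $a=F_{jk}(t)r_k(t)$ and $\beta=F_{jk}(t)\tau\xi_k(t)$. Then $|a|\le\rho/6$, $|\beta|\le\rho/3$ and $\rho b_{jk}(t)=\beta-a$. The sample $V_j(t)$ is $a+Z_j(t)$ plus a function of $(T_k,X_{-k})$. Under $\nu_{b_{jk}}$, the variable $a+Z_j(t)$ has density
\[
q_a(w)=\gamma(w-a)\big(1+(\beta-a)\psi(w-a)\big).
\]
Let $\nu^*_{jk}$ be the product law under which it has density $q_0$ instead. This density is determined by $T_k$, and $q_0\ge\frac{11}{12}\gamma$.

For $u$ between $0$ and $a$, and $z=w-u$,
\[
\partial_uq_u(w)=\gamma(z)\big[z-\psi(z)+(\beta-u)(z\psi(z)-\psi'(z))\big].
\]
Since $|z-\psi(z)|\le4\rho z^2$ and $|\beta-u|\le\rho/2$, the bracket is at most $5\rho(1+z^2)$ in absolute value. As $|u|\le1$, it follows that $\int(\partial_uq_u)^2/\gamma\le c_0\rho^2$. Integrating in $u$ gives $\chi^2(q_a\|q_0)\le c_0\rho^2a^2$. Finally, $\log(1+\chi^2)$ adds over coordinates.
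\end{proof}

The next lemma shows that these changes of the relay noise can be made almost invisible in a noisy observation of the relay output. Put $g=2\sqrt2B$.

\begin{lemma}\label{lem:couple}
Let $\varphi:\mathbb R^M\to\mathbb R^M$ be measurable, and suppose that $\epsilon=9B^2\rho^2\int|\varphi|^2d\gamma$ is finite. There are laws $\Pi_s$, $s\in\{\pm1\}^M$, of a quadruple $(Z,A,Z',A')$ with the following properties. Write $\delta=g\varphi(Z')+A'-g\varphi(Z)-A$.
\begin{enumerate}
\item[(i)] Under $\Pi_s$, $(Z,A)\sim\gamma\otimes\gamma$ and $(Z',A')\sim\kappa_s\otimes\gamma$ for some law $\kappa_s$.
\item[(ii)] $\avg_sD(\kappa_s\|\nu_s)\le\epsilon$ and $\avg_s\E_{\Pi_s}|\delta|^2\le4\epsilon$.
\item[(iii)] The mixture $\avg_s\Pi_s$ is invariant under exchanging $(Z,A)$ with $(Z',A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Z,\tilde A)\sim\gamma\otimes\gamma$ and $O=g\varphi(Z)+\tilde A$. Generate signs $\sigma_1,\dots,\sigma_M$ in turn, according to
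\[
\E[\sigma_t|Z,\tilde A,\sigma_{<t}]=\rho\big(\psi(Z_t)-m_t\big),\qquad m_t=\E[\psi(Z_t)|O,\sigma_{<t}].
\]
The prescribed mean lies in $[-\frac12,\frac12]$. Since $\E[\sigma_t|O,\sigma_{<t}]=0$, the vector $\sigma$ is uniform and independent of $O$.

Let $\pi$ be the law of $(\sigma,Z,\tilde A)$, and let $\pi_0$ be the law obtained by omitting the corrections $m_t$. Under $\pi_0$, the vector $\sigma$ is uniform, $Z$ has conditional law $\nu_\sigma$, and $\tilde A$ is independent of both. The divergence between signs with means $u$ and $v$ is at most $(u-v)^2/(1-v^2)$. Therefore
\[
D(\pi\|\pi_0)\le\tfrac{16}{15}\rho^2\sum_t\E m_t^2.
\]
The function $\psi$ is odd and $1$-Lipschitz, so \eqref{eq:tal} gives $\E m_t^2\le2I(Z_t;O,\sigma_{<t})$. The signs $\sigma_{<t}$ are generated from $(O,Z_{<t})$, and the $Z_t$ are independent. Hence
\[
\sum_t\E m_t^2\le2\sum_tI(Z_t;O,Z_{<t})=2I(Z;O)\le g^2\E|\varphi(Z)|^2.
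\]
This shows that $D(\pi\|\pi_0)\le\epsilon$.

Let $\kappa_s$ be the law of $Z$ given $\sigma=s$ under $\pi$. By the chain rule,
\[
\avg_sD(\kappa_s\|\nu_s)+\E D\big(\mathrm{law}(\tilde A|\sigma,Z)\|\gamma\big)\le\epsilon.
\]
Apply \eqref{eq:tal} conditionally on $(\sigma,Z)$. This produces $A\sim\gamma$, independent of $(\sigma,Z)$, such that $\Delta=A-\tilde A$ satisfies $\E|\Delta|^2\le2\epsilon$. Note that $g\varphi(Z)+A=O+\Delta$.

Now take a second copy $(\sigma',Z',A',\Delta')$ of $(\sigma,Z,A,\Delta)$, conditionally independent of the first given $O$. Let $\Pi_s$ be the law of $(Z,A,Z',A')$ given $\sigma'=s$. Since $\sigma'$ is independent of $O$, it is independent of the whole first copy, and (i) follows. The two copies are exchangeable, which is (iii). Finally, $\delta=\Delta'-\Delta$ is a difference of conditionally i.i.d.\ vectors, so $\E|\delta|^2\le2\E|\Delta|^2\le4\epsilon$.
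\end{proof}

Condition on $X$, and apply Lemma \ref{lem:couple} to the map $z\mapsto\varphi_j(\sum_iF_{ji}\circ X_i+z)$. We obtain $\Pi_{j,s}$, $\kappa_{j,s}$ and $\epsilon_j$. \emph{These objects do not depend on $k$.} By \eqref{eq:power},
\begin{equation}\label{eq:eps}
\E\sum_j\epsilon_j\le9B^2\rho^2MP.
\end{equation}

The part of the displacement $\delta$ that can add up across relays is measured by
\[
a_{j,s}(y)=\E_{\Pi_{j,s}}[\delta|A=y]+\E_{\Pi_{j,s}}[\delta|A'=y].
\]
Property (iii) gives $\avg_sa_{j,s}=0$, and (ii) gives $\avg_s\|a_{j,s}\|_{L^2(\gamma)}^2\le16\epsilon_j$. Expand in the monomials $s^S=\prod_{t\in S}s_t$ and the orthonormal Hermite polynomials $H_\mu$. The empty set does not occur, so
\begin{equation}\label{eq:fourier}
a_{j,s}(y)=\sum_{S\ne\emptyset}\sum_\mu\alpha_j(S,\mu)\,s^SH_\mu(y),\qquad\sum_{S,\mu}|\alpha_j(S,\mu)|^2\le16\epsilon_j,
\end{equation}
with coefficients $\alpha_j(S,\mu)\in\mathbb R^M$.

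\subsubsection*{Destinations:}
Each coupling in Lemma \ref{lem:couple} uses a full unit of Gaussian noise. A destination has only one such unit for all $R$ relays. The next lemma reuses it.

\begin{lemma}\label{lem:replace}
For $j=1,\dots,R$, let $(u_j,n_j,u_j',n_j')$ be square-integrable random vectors. Suppose that $n_j\sim\gamma$ is independent of $u_j$, and $n_j'\sim\gamma$ is independent of $u_j'$. Put
\[
\delta_j=u_j'+n_j'-u_j-n_j,\qquad d_j(y)=\E[\delta_j|n_j=y]+\E[\delta_j|n_j'=y].
\]
Then the sums $\sum_ju_j+N$ and $\sum_ju_j'+N'$, each formed from independent summands with $N,N'\sim\gamma$, can be coupled so that their $L^2$ distance is at most
\[
4\Big(\sum_j\E|\delta_j|^2\Big)^{1/2}+\frac12\Big\|\sum_jd_j\Big\|_{L^2(\gamma)}.
\]
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_R$ be a uniformly random ordering of the indices, and let $\mathcal A_i=\{J_1,\dots,J_i\}$. Start from an independent $N^{(0)}\sim\gamma$. At step $i$, with $j=J_i$, draw $(u_j,u_j',N^{(i)})$ from the conditional law of $(u_j,u_j',n_j')$ given $n_j=N^{(i-1)}$. Let $\delta^{(i)}=u_j'+N^{(i)}-u_j-N^{(i-1)}$.

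Fix the ordering. Each $u_j$ is drawn with its own law, independently of the past, so the $u_j$ and $N^{(0)}$ are independent. By induction on $i$, the vectors $u'_{J_1},\dots,u'_{J_i},N^{(i)}$ are independent and $N^{(i)}\sim\gamma$. We have therefore coupled the two sums, with $N=N^{(0)}$ and $N'=N^{(R)}$, and their difference is $\sum_i\delta^{(i)}$. Also, each $N^{(i)}$ is independent of the ordering.

Write $f_j(y)=\E[\delta_j|n_j=y]$, $h_j(y)=\E[\delta_j|n_j'=y]$ and $v^2=\sum_j\E|\delta_j|^2$. The pairs $(\mathcal A_i,N^{(i)})$ form a Markov chain. Given the earlier steps, the mean of $\delta^{(i)}$ is
\[
f^{(i-1)}=\avg_{j\notin\mathcal A_{i-1}}f_j(N^{(i-1)}).
\]
Given $(\mathcal A_i,N^{(i)})$ and the later steps, its mean is
\[
h^{(i)}=\avg_{j\in\mathcal A_i}h_j(N^{(i)}).
\]
So $\sum_i(\delta^{(i)}-f^{(i-1)})$ and $\sum_i(\delta^{(i)}-h^{(i)})$ are sums of orthogonal terms, and each has $L^2$ norm at most $v$.

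Let $\bar f=\avg_jf_j$ and $\bar h=\avg_jh_j$. The average of the $h_j$ over a random set of size $i$ differs from $\bar h$ by at most $v/\sqrt{Ri}$ in $L^2$, and likewise for the $f_j$. These errors sum to at most $2v$ in each case. Consequently
\[
2\Big\|\sum_i\delta^{(i)}\Big\|\le6v+\Big\|\sum_{i=1}^R(\bar f+\bar h)(N^{(i)})+\bar f(N^{(0)})-\bar f(N^{(R)})\Big\|\le8v+\Big\|\sum_jd_j\Big\|.\qedhere
\]
\end{proof}

Fix $k$ and condition on $(X,T_k)$. For relay $j$, draw $(Z,A,Z',A')$ from the mixture $\sum_sp_{b_{jk}}(s)\Pi_{j,s}$. Then $Z'$ has law $\kappa_{jk}=\sum_sp_{b_{jk}}(s)\kappa_{j,s}$. Let $U_j$ and $U_j'$ be the outputs of the relay when its noise is $Z$ and $Z'$, respectively. With $\theta_{kj}=G_{kj}/(2B)$ and an independent $A^\perp\sim\gamma$, put
\begin{align*}
u_j&=\sqrt2\,G_{kj}\circ U_j,& n_j&=\theta_{kj}\circ A+\sqrt{1-\theta_{kj}^2}\circ A^\perp,\\
u_j'&=\sqrt2\,G_{kj}\circ U_j',& n_j'&=\theta_{kj}\circ A'+\sqrt{1-\theta_{kj}^2}\circ A^\perp.
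\end{align*}
These vectors satisfy the hypotheses of Lemma \ref{lem:replace}, and $\delta_j=\theta_{kj}\circ\delta$. Let $w_k$ be the resulting bound on the $L^2$ distance. We first estimate $w_k$, and then convert it into information.

The mean of $s^S$ under $p_b$ is $b^S$. Also, $\E[H_\mu(A)|n_j]=\theta_{kj}^\mu H_\mu(n_j)$, and likewise for $A'$ and $n'_j$. By \eqref{eq:fourier}, coordinate $t$ of $\sum_jd_j(y)$ therefore equals
\[
\sum_{S\ne\emptyset}\sum_\mu\zeta_k^S\,H_\mu(y)\sum_j\Phi_{kj}^{S,\mu+e_t}\,\alpha_{j,t}(S,\mu),
\]
where $e_t$ is the $t$th unit multi-index. Given $X$, the monomials $\zeta_k^S$ are orthogonal and have norm at most $1$. The coefficients $\alpha_j$ are the same for all $k$. We may thus sum over the users and apply the operator norm bound:
\begin{equation}\label{eq:bessel}
\sum_k\E\Big[\Big\|\sum_jd_j\Big\|^2\,\Big|\,X\Big]\le\sum_{t,S,\mu}\sum_k\Big(\sum_j\Phi_{kj}^{S,\mu+e_t}\alpha_{j,t}(S,\mu)\Big)^2\le16\Lambda\sum_j\epsilon_j.
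\end{equation}

Given $X$, the average of $p_{b_{jk}}$ over $\xi_k$ is the uniform law. Lemma \ref{lem:couple}(ii) and $|\theta_{kj}(t)|\le\frac12$ then give $\E[|\delta_j|^2|X]\le\epsilon_j$. Together with \eqref{eq:bessel}, this yields
\begin{equation}\label{eq:w}
\sum_k\E[w_k^2|X]\le(32K+8\Lambda)\sum_j\epsilon_j.
\end{equation}
In the same way, convexity gives $\E[D(\kappa_{jk}\|\nu_{b_{jk}})|X]\le\epsilon_j$. By \eqref{eq:tri} and Lemma \ref{lem:hide},
\begin{equation}\label{eq:kl}
\E[D(\kappa_{jk}\|\nu^*_{jk})|X]\le2\epsilon_j+c_0B^2\rho^2|r_k|^2.
\end{equation}

Let $\mathsf P_k$ be the law of $\sqrt2Y_k$ given $X$. Let $\mathsf P_k^*$ be its law when the relay noises are instead drawn independently from the laws $\nu^*_{jk}$. By Lemma \ref{lem:hide}, $\mathsf P_k^*$ depends only on $(T_k,X_{-k})$. Since $Y_k$ is independent of $T_k$ given $X$,
\[
I(X_k;Y_k|T_k,X_{-k})\le\E D(\mathsf P_k\|\mathsf P_k^*).
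\]

Let $\Sigma=\sum_ju_j+N$ and $\Sigma'=\sum_ju_j'+N'$ be coupled as in Lemma \ref{lem:replace}, and let $N''\sim\gamma$ be independent of everything else. Then $\mathsf P_k$ is the law of $\Sigma+N''$. This vector is the sum of the entries of the tuple
\[
(u_1',\dots,u_R',\ N',\ \Sigma-\Sigma'+N'').
\]
The law $\mathsf P_k^*$ is that of the same sum when all entries are independent, the first $R$ come from the noise laws $\nu_{jk}^*$, and the last two have law $\gamma$. In our tuple the first $R+1$ entries are already independent. Data processing and the chain rule therefore give
\[
D(\mathsf P_k\|\mathsf P_k^*)\le\sum_jD(\kappa_{jk}\|\nu_{jk}^*)+\tfrac12w_k^2.
\]

Now sum over $k$, and use \eqref{eq:eps}, \eqref{eq:w}, \eqref{eq:kl} and $\sum_k\E|r_k|^2\le MP$. We get
\[
\sum_kI(X_k;Y_k|T_k,X_{-k})\le c_0B^2\rho^2MP(K+R+\Lambda).
\]
With \eqref{eq:split}, \eqref{eq:side} and $\rho=3B\tau$, this proves Theorem \ref{thm:block}.\qed

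\subsection{Outer bound for random channel coefficients}
\begin{lemma}\label{lem:norm}
Fix the second-hop gains and the magnitudes of the first-hop gains. Let the signs of the first-hop gains be independent and uniform. For every $y\ge0$, with probability at least $1-e^{-y}$,
\[
\Lambda\le2\big[(K+R)\log9+\log(4M)+y\big].
\]
In particular, $\E\Lambda\le c_0(K+R+\log M)$.
\end{lemma}

\begin{proof}
Let $d=|S|+\sum_t\mu_t$. Because $S$ is nonempty, the entries of $\Phi^{S,\mu}$ are independent and centered, and they are bounded by $2^{-d}$. The unit spheres in $\mathbb R^K$ and $\mathbb R^R$ have $\frac14$-nets of sizes at most $9^K$ and $9^R$. The norm of a matrix is at most twice the maximum of its bilinear form over these nets \cite[Section 4.4]{Ver}. Hoeffding's inequality gives
\[
\Pr\big(\|\Phi^{S,\mu}\|>2^{1-d}u\big)\le9^{K+R}e^{-u^2/2}.
\]
There are at most $(2M)^d$ pairs $(S,\mu)$ of degree $d$. For these take $u^2=2[(K+R)\log9+d\log(4M)+y]$. The total failure probability is at most $\sum_{d\ge1}2^{-d}e^{-y}=e^{-y}$. The claim follows since $d\,4^{1-d}\le1$.
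\end{proof}

Given the gains, the sources are independent and the network is memoryless from block to block. By Fano's inequality, an achievable sum rate is at most the average over blocks and gains of the left side of \eqref{eq:block}, up to a vanishing term. So $\CS$ is bounded by the right side of \eqref{eq:block}, with $K+R+\Lambda$ replaced by $c_0(R+\log M)$. There are three cases.

\emph{Case $Q\le K^2$.} Here $Q=R+\log M$. Let $\ell=\log(eK^2/Q)$, so that $1\le\ell\le Q$. Take $\lambda=\ell$ and $\tau^2=\sqrt{\ell/Q}/(9B^2)$. The second term in \eqref{eq:block} is at most $4Ke^{-\ell}\le2\sqrt Q$. We obtain
\begin{equation}\label{eq:explicit}
\CS\le c_0(1+B^2P)\sqrt{Q\log(eK^2/Q)},
\end{equation}
which is \eqref{eq:a}.

\emph{Case $Q\ge K^2$ and $\log M\le KR$.} Take $\lambda=K^2/Q$ and $\tau^2=K/(9B^2Q)$. Since $\sum_ie^{-\lambda i^2}\le1+\sqrt{\pi/\lambda}$, we obtain
\[
\CS\le\frac K2\log\frac Q{K^2}+c_0(1+B^2P)K.
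\]

\emph{Case $\log M>KR$.} Here $Q/K^2\ge R/K\ge1$. Giving all the relay observations to each destination yields $\CS\le\frac K2\log(1+B^2PR/K)$. This is at most $\frac K2\log(Q/K^2)+\frac K2\log(1+B^2P)$.

This proves the outer bounds in Theorem \ref{thm:main}.

\subsection{Inner bound}
We use two amplify-and-forward schemes. The first is a one-bit version of the matched filter of \cite{DH,MB}. The second is a sign-only version of the pairing of \cite{JCJ}. Each activates $m\le K$ users and $R'\le R$ relays.

\subsubsection*{Sources:}
Each active source uses an i.i.d.\ Gaussian codebook of power $P/m$. The empirical moments of such a codebook concentrate, uniformly over time. An arbitrarily small power back-off therefore ensures \eqref{eq:power} for the sources and for the relays below, and we omit it.

\subsubsection*{Relays:}
Each active relay multiplies a received sample by $\beta a_j$, where $a_j\in\{\pm1\}$ and $\beta^2=P/(R'(1+B^2P))$. The gain from source $i$ to destination $k$ is then $\beta L_{ki}$, where $L_{ki}=\sum_ja_jG_{kj}F_{ji}$.

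\emph{Matched signs.} Take $R'=R$. Forward sample $t$ in slot $t$, with $a_j$ equal to the sign of $\Gamma_j=\sum_{k\le m}G_{kj}F_{jk}$. We have $\E\Gamma_j^2=m$ and $\E\Gamma_j^4\le4B^4m^2$. H\"older's inequality gives $\E|\Gamma_j|\ge\sqrt m/(2B^2)$. By symmetry among the users,
\[
\E L_{kk}=\frac Rm\E|\Gamma_1|\ge\frac{R}{2B^2\sqrt m}.
\]
For $i\ne k$, flipping the signs of both $G_{kj}$ and $F_{jk}$ shows that $\E L_{ki}=0$.

\emph{Paired slots.} Suppose that $M\ge4^q$, where $q=mR'$. Label each first-hop slot by the $q$ signs of the active gains $F_{jk}$. Label each second-hop slot by the corresponding signs of $G_{kj}$. Pair the $i$th occurrence of a label on the first hop with its $i$th occurrence on the second, when both exist. Forward the paired samples with $a_j=1$.

The two counts of a label differ by at most $\sqrt{2M2^{-q}}$ in expectation. So the expected fraction of unpaired slots is at most $\sqrt{2^{q-1}/M}\le2^{-(q+1)/2}$. Given that a slot is paired, its label is uniform and the magnitudes keep their i.i.d.\ law. Hence $\E L_{ki}=0$ for $i\ne k$, and
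\[
\E L_{kk}=R'(\E|F_{11}|)^2\ge R'/B^2.
\]

\subsubsection*{Destinations:}
Each destination treats interference as noise. In both schemes $L_{ki}$ is a sum of $R'$ independent terms, and its variance is at most $R'$. Write $h=\E L_{kk}$. A received sample equals $\beta hX_k$ plus an uncorrelated term of variance at most $\beta^2R'(1+P)+1\le1+P$. Bounding the conditional entropy of $X_k$ by that of its linear estimation error, as in \cite{Med}, gives each active user a rate of at least
\[
\frac12\log\Big(1+\frac{\beta^2h^2P}{m(1+P)}\Big)
\]
per forwarded sample. With $c_1=P^2/(4B^4(1+P)(1+B^2P))$, the two schemes give
\begin{align}
\CS&\ge\frac m2\log\Big(1+\frac{c_1R}{m^2}\Big),\label{eq:in1}\\
\CS&\ge\big(1-2^{-(mR'+1)/2}\big)\frac m2\log\Big(1+\frac{c_1R'}m\Big)\qquad\text{if }M\ge4^{mR'}.\label{eq:in2}
\end{align}

Suppose first that $R\ge Q/4$. Use \eqref{eq:in1}, with $m=\lfloor\sqrt R\rfloor$ if $Q\le K^2$, and with $m=K$ if $Q\ge K^2$.

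Otherwise put $q_0=(Q-R)/\log4$. Then $M\ge4^{q_0}$ and $\max\{K,Q/2\}\le q_0\le\min\{Q,KR\}$. If $Q\le K^2$, use \eqref{eq:in2} with $m=R'=\lfloor\sqrt{q_0}\rfloor$. If $Q\ge K^2$, use it with $m=K$ and $R'=\lfloor q_0/K\rfloor\ge Q/(4K)$. The prefactor in \eqref{eq:in2} is at least $\frac12$. It also costs only $O(K)$, because $2^{-R'/2}\log(1+c_1R')$ is bounded.

In all cases $\CS\ge c\min\{K,\sqrt Q\}$. For $Q\ge K^2$ we also have $\CS\ge\frac K2\log(Q/K^2)-K/c$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Extensions}\label{sec:ext}
The outer bound uses only the randomness of the first-hop signs. It therefore holds for any bounded second hop that is independent of the first, whether constant or fading. It also holds when each destination is told all the other messages. The loss relative to the min-cut thus persists even if interference is removed for free.

Theorem \ref{thm:block} applies to every given realization of the gains. Suppose the gains are drawn once and then used in every block, as for $M$ constant subcarriers. By Lemma \ref{lem:norm} with $y=K$, the outer bounds of Theorem \ref{thm:main} hold with probability at least $1-e^{-K}$. The inner bounds hold for the expected capacity. The case $M=1$ is the constant channel with arbitrary symbol-by-symbol relays and arbitrary outer codes. This class contains the hard-decision relays of the rational dimensions scheme in \cite{GJJC}. By \eqref{eq:explicit}, with $R=K$ such relays need $P$ of order at least $\sqrt{K/\log K}$ to reach a sum rate of order $K$.

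For Gaussian gains, condition on the magnitudes in each block and let $B$ be the larger of $1$ and their maximum. Since $\E B^2\le c_0\log(4KRM)$, the bound \eqref{eq:explicit} holds with $B^2$ replaced by $\log(4KRM)$. So the outer bound $K^{1/2+o(1)}$ persists for $R=K$ and $M$ polynomial in $K$.

Our proof does not cover relays whose memory spans many uses of the \emph{same} first-hop gains. In that case some matrices $\Phi^{S,\mu}$ contain only even powers of the gains. Their entries are not centered, and Lemma \ref{lem:norm} fails. We expect the square-root law to hold there too, but we have not proved it.

\section{Conclusion}
At a fixed power, the sum capacity of the time-varying $K\times R\times K$ IC grows like the square root of $R+\log M$, up to a logarithmic factor, until this quantity reaches $K^2$. Beyond that point it is known to within a constant per user. Aligned neutralization shows that $K$ relays suffice for $K$ DoF. At finite SNR, two elementary amplify-and-forward schemes already attain the optimal scaling exponent, and no nonlinear processing on the same extension can improve it. The factor $\sqrt{\log(eK^2/Q)}$, constant channels with unlimited relay memory, and networks with more than two hops remain open.

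\end{document}
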